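\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bv}{\mathbf{v}}
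\newcommand{\bc}{\mathbf{c}}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Frob}{\mathsf{Frob}}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title{The kernel of a rational Eisenstein prime of residue characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F33, 11G18 (Primary); 11F80, 11G16 (Secondary)}

\begin{abstract}
Let $N$ be an integer with $n\geq 2$ odd prime divisors, and let $\fm$ be an ordinary rational Eisenstein prime of level $N$ and residue characteristic $2$. We determine the kernel of $\fm$ on $J_1(N)$ as a Galois module: it is an explicit space of functions on the Galois group of a multiquadratic field. We deduce the dimension of $J_0(N)[\fm]$, exactly outside an explicit set of odd levels of density zero, and to within $n+1$ on that set. At every such $N$ the dimension is at least $\frac12(\frac32)^n$. For residue characteristic $\ell\geq5$ prime to $N$, it is known to grow at most linearly in $n$.
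\end{abstract}

\maketitle

\section{Introduction}

Let $\T(N)$ be the Hecke ring acting on the modular Jacobian $J_0(N)$. A maximal ideal $\fm\subset\T(N)$ of residue characteristic $\ell$ is a \textsf{rational Eisenstein prime} if its residual representation is the sum of the trivial and the mod $\ell$ cyclotomic characters. A basic problem, going back to Mazur, is to describe the \textsf{kernel} $J_0(N)[\fm]$ as a module for $G_\Q=\Gal(\ov\Q/\Q)$, and in particular to find its dimension.

For prime $N$, Mazur \cite{M77} showed that the dimension is $2$ for every $\ell$; see also Calegari--Emerton \cite{CE05}. For composite $N$ and $\ell\geq5$, the problem was studied at squarefree level by Ribet and Yoo (see \cite{Yoo1}) and by Wake and Wang-Erickson \cite{WWE}, and at non-squarefree level by Yoo \cite{Yoo3}. If $\ell\nmid 6N$, the kernel is an extension of a power of $\mu_\ell$ by $\Z/\ell\Z$, and its dimension is at most $1+2\omega(N)$, where $\omega(N)$ counts the prime divisors of $N$ \cite[\S3]{Yoo3}. The proofs distinguish $\mu_\ell$ from $\Z/\ell\Z$ by the Galois action, and they use Vatsal's theorem \cite{Va05} on $\mu$-type subgroups of odd order. Neither tool is available for $\ell=2$. In this paper we treat $\ell=2$, and we find an answer of a different shape.

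\medskip
Let $\fm$ be a rational Eisenstein prime containing $2$. Each $T_p$ is congruent to $0$ or $1$ modulo $\fm$ \cite[Lemma 2.2]{Yoo2}, and $T_p\notin\fm$ if $p$ is odd and exactly divides $N$. We take $\fm$ to be \textsf{ordinary}, that is, $T_2\notin\fm$; this is automatic if $N$ is odd. Thus we fix a partition
\[
S=S_1\sqcup S_0,\qquad s=\#S_1,\quad u=\#S_0,\quad n=s+u,
\]
of the set $S$ of odd prime divisors of $N$, with $r^2\mid N$ for $r\in S_0$, and we put
\[
\fm:=(2,\ T_2-1,\ T_p-1\ (p\in S_1),\ T_r\ (r\in S_0),\ T_p\ (p\nmid 2N)).
\]
Let $\fm_1$ be the ideal of the Hecke ring of $J_1(N)$ generated by the same elements and all $\dia d-1$. \emph{We assume throughout that $n\geq2$.} Our theorems show that both ideals are then maximal.

\begin{definition}
Let $\wt K$ be the field generated by the $\sqrt{(-1)^{(p-1)/2}p}$ for $p\in S$, and let $K$ be the largest subfield of $\wt K$ in which $2$ splits completely. Put $\wt A=\Gal(\wt K/\Q)$ and $A=\Gal(K/\Q)$, and let $D_p\subset A$ be the decomposition group at $p$. We define
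\[
L:=\{F:A\to\F_2\ :\ (\sigma-1)(\sigma'-1)F=0\text{ for all }p\in S_1\text{ and }\sigma,\sigma'\in D_p\},
\]
with $G_\Q$ acting by translation. In other words, $L$ consists of the functions that are affine on every coset of every $D_p$ with $p\in S_1$.
\end{definition}

The degree $[K:\Q]$ is $2^n$ if all $p\in S$ are $\pm1$ modulo $8$, and $2^{n-1}$ otherwise. The dimension of $L$ depends only on the classes of these primes modulo $8$ and on their mutual Legendre symbols. Our first result has no further hypothesis.

\begin{theorem}\label{thm:J1}
There is an isomorphism of $G_\Q$-modules $J_1(N)[\fm_1]\simeq L$.
\end{theorem}

Since $L$ contains all affine functions on $A$, the points of $J_1(N)[\fm_1]$ generate $K$, and the dimension is $2$ exactly when $K$ is quadratic.

Let $\Sigma(N)$ be the Shimura subgroup, the kernel of $J_0(N)\to J_1(N)$. Call $\fm$ \textsf{exceptional} if $N$ is odd, $u=0$, and $K$ has a subfield of degree $2^{s-1}$ all of whose decomposition groups are cyclic. In that case at most three primes congruent to $3$ modulo $4$ divide $N$ (Lemma \ref{lem:exc}), so such levels have density zero.

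\begin{theorem}\label{thm:J0}
There is an exact sequence of $G_\Q$-modules
\begin{equation}\label{eq:main}
0\longrightarrow\Sigma(N)[\fm]\longrightarrow J_0(N)[\fm]\longrightarrow L.
\end{equation}
\begin{enumerate}
\item If $N$ is even or $u\geq1$, then $\Sigma(N)[\fm]=0$ and $J_0(N)[\fm]\simeq L$.
\item Let $N$ be odd and $u=0$. Then $\dim\Sigma(N)[\fm]$ is $s$ if all $p\in S$ are $1$ modulo $8$, and $s-1$ otherwise. The last map in \eqref{eq:main} is surjective if $\fm$ is not exceptional, and its cokernel always has dimension at most $s+1$.
\end{enumerate}
\end{theorem}

It follows that the dimension is exponential in $n$, whatever the prime divisors of $N$ are.

\begin{theorem}\label{thm:size}
For every $\fm$ as above, exceptional or not,
\[
\tfrac12\left(\tfrac32\right)^s2^u\ \leq\ \dim J_0(N)[\fm]\ \leq\ 2^{s+u}+s.
\]
If $N$ is even, the lower bound also holds for the non-ordinary prime obtained from $\fm$ by replacing $T_2-1$ with $T_2$. Hence every rational Eisenstein prime of $\T(N)$ containing $2$ has a kernel of dimension at least $\frac12(\frac32)^n$.
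\end{theorem}

\begin{example}\leavevmode
\begin{enumerate}
\item If $s=0$, then $J_0(N)[\fm]$ is the regular representation $\F_2[A]$.
\item Let $N=2p_1\cdots p_s$, where the $p_i$ are $1$ modulo $8$ and are squares modulo each other. Then $\dim J_0(N)[\fm]=2^s$.
\item For $N=105$ we have $K=\Q(\sqrt{-7},\sqrt{-15})$ and $D_3=A$. So $\dim L=3$, the ideal $\fm$ is not exceptional, and $\dim J_0(105)[\fm]=5$.
\item For $N=15$ we have $K=\Q(\sqrt{-15})$, which is indeed the $2$-division field of the elliptic curve $X_1(15)$. Here $\fm$ is exceptional. As $J_0(15)$ is an elliptic curve, the last map in \eqref{eq:main} is not surjective.
\end{enumerate}
\end{example}

\begin{remark}
We do not determine the exact dimension of $J_0(N)[\fm]$ for exceptional $\fm$, nor for non-ordinary $\fm$. The last example shows that some exception in Theorem \ref{thm:J0}(2) is necessary.
\end{remark}

Here is an outline of the proof. A point $x\in J_1(N)[\fm_1]$ is given by a modular function with even divisor. Removing a square from its $q$-expansion leaves a series $1+a_1q+\cdots$, and $a_1$ is $0$ or $1$ modulo each prime above $2$. As the prime varies we obtain a function $F_x\in L$. The unbounded denominators theorem of Calegari, Dimitrov and Tang \cite{CDT} shows that $F_x$ determines $x$. To realize all of $L$, we embed it in a tensor product of $n$ local modules of dimension $3$, and send that product to Siegel functions by an $n$-fold cup product. The Hasse invariant shows that the resulting forms have even weight and even divisor. Finally we descend to $J_0(N)$.

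Two of these ideas have close precedents. Najman, Nie, Wei, Zhu and Zou \cite{NNWZZ}, who also describe related work of Chi--Liu--Nie and of Laurent, apply \cite{CDT} to roots of modular functions in order to determine the rational torsion of $J_0(N)$ and $J_1(N)$. Lemma \ref{lem:iota} and Proposition \ref{prop:inj} below are arguments of the same kind. They also construct a point of order $2$ on $J_0(2p)$ over $\Q(\sqrt{-p})$ for $p\equiv7\pmod 8$, which is the one-prime analogue of a non-constant element of $L$. The rational points account only for the constants in $L$. Our cup product of local classes is modeled on constructions of Spie\ss\ \cite{Sp14} and Dasgupta--Spie\ss\ \cite{DS18}, and the local modules are mod $2$ analogues of the extensions of the trivial representation by the Steinberg representation that occur in \cite{Sp14}.

\medskip
Section \ref{sec:back} fixes conventions and collects facts on Siegel functions. Section \ref{sec:structure} embeds the kernel in $L$ and estimates $\dim L$. Section \ref{sec:proofs} constructs the points and proves the three theorems.

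\section{Background}\label{sec:back}

\subsection{Points of order two}
Let $\fH$ be the upper half plane, $e(t)=e^{2\pi it}$ and $q=e(z)$. We use the model of $X_1(N)$ that classifies embeddings of $\mu_N$, so that $G_\Q$ acts on functions through their $q$-expansions. The group $J_1(N)[2]$ is the group of functions $f\in\ov\Q(X_1(N))^\times$ with even divisor, modulo squares. Put
\[
U_pf=\prod_{b=0}^{p-1}f\Big(\frac{z+b}p\Big),\qquad V_pf=f(pz),\qquad \dia df=f\circ\gamma_d,
\]
where $\gamma_d\in\Gamma_0(N)$ has lower right entry $d$ modulo $N$. Then $T_pf=U_pf$ if $p\mid N$, and $T_pf=U_pf\cdot V_p\dia pf$ otherwise. On $J_0(N)$ these are the Hecke operators of \cite{Yoo3}.

Let $\Gamma$ be $\Gamma_0(N)$ or $\Gamma_1(N)$. If a $\Gamma$-invariant function $f$ has even order at every point of $\fH$, it defines a character $y_f(\gamma)=\sqrt f(\gamma z)/\sqrt f(z)$ of $\Gamma$. This identifies the $2$-torsion of the Jacobian with the group of $y\in H^1(\Gamma,\pm1)$ that are trivial on all elements with a fixed point in $\fH\cup\mathbb P^1(\Q)$. On $H^1(\Gamma,\pm1)$ we have
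\begin{equation}\label{eq:hecke}
(T_py)(\gamma)=\prod_i y(\alpha_i\gamma\alpha_{i'}^{-1}).
\end{equation}
Here the $\alpha_i\equiv\mat1*0p\pmod N$ are the matrices occurring in $T_pf$, and $i'$ is defined by $\alpha_i\gamma\in\Gamma\alpha_{i'}$.

We will use the following result \cite[Theorem 1.0.1 and Remark 6.3.1]{CDT}.

\begin{theorem}[Calegari--Dimitrov--Tang]\label{thm:CDT}
Let $f$ be a holomorphic modular form of integral weight for a subgroup of finite index in $\SL_2(\Z)$. If its Fourier coefficients at $\infty$ lie in the ring of integers of a number field, then $f$ is a modular form for a congruence subgroup.
\end{theorem}

\subsection{Siegel functions}\label{sec:siegel}
In this subsection $N$ is odd. Put $\Q_S=\prod_{p\in S}\Q_p$ and $\Z_S=\prod_{p\in S}\Z_p$, and let $\Pi\simeq\Z^n$ be the subgroup of $\Q^\times$ generated by $S$. Matrices, and in particular scalars, act on functions on $\Q_S^2$ by $(\phi|\gamma)(x)=\phi(x\gamma^{-1})$. We write $j$ for the action of $-1$.

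Let $\cS(N)$ be the group of locally constant, compactly supported functions $\Q_S^2\to\Z$ that are invariant under all matrices in $\GL_2(\Z_S)$ congruent to $\mat1*01$ modulo $N$. On $\cS(N)$ we define
\begin{equation}\label{eq:ops}
\dia d\phi=\phi|\mat{d^{-1}}00d,\qquad
T_p\phi=\begin{cases}\sum_{b=0}^{p-1}\phi|\mat1b0p&\text{if }p\in S,\\[2pt]
\phi|\mat100p+p\,\phi|\mat{p^{-1}}001&\text{if }p\notin S.\end{cases}
\end{equation}
An element $\sigma\in G_\Q$ acts by $\mat100t$, where $t\in\Z_S^\times$ is its image under the cyclotomic character.

Call $\phi$ \textsf{periodic} if it is invariant under translation by $\Z_S^2$. Every $\Pi$-orbit contains a periodic function. For periodic $\phi\in\cS(N)$ put
\[
w_\phi=\prod_{0<x_1\in\Z[1/N]}\ \prod_{x_2\in\Z[1/N]/\Z}\big(1-q^{x_1}e(x_2)\big)^{\phi(x_1,x_2)}.
\]
This is invariant under $z\mapsto z+1$, so it is a power series in $q$ over the integers of a cyclotomic field. The identity $\prod_{\zeta^p=1}(1-\zeta X)=1-X^p$ shows that $w_\phi$ depends only on the $\Pi$-orbit of $\phi$, so it is defined for all $\phi\in\cS(N)$. We have $w_{\sigma\phi}=\sigma w_\phi$, and the same identity gives
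\begin{equation}\label{eq:w}
w_{T_p\phi}=U_pw_\phi\quad(p\in S),\qquad w_{T_p\phi}=U_pw_\phi\cdot V_pw_{\dia p\phi}\quad(p\notin S).
\end{equation}

For $x\in\Q^2\smallsetminus\Z^2$, the Siegel function is
\[
g_x=-q^{B_2(x_1)/2}\,e\big(\tfrac{x_2(x_1-1)}2\big)\,(1-q^{x_1}e(x_2))\prod_{k\geq1}(1-q^{k+x_1}e(x_2))(1-q^{k-x_1}e(-x_2)),
\]
where $B_2(t)=t^2-t+\frac16$. By \cite[Ch.~2, \S1]{KL81}, the Klein form $\fk_x=g_x/\eta^2$ satisfies
\begin{equation}\label{eq:klein}
\fk_x(\gamma z)=(cz+d)^{-1}\fk_{x\gamma}(z),\qquad
\fk_{x+m}=(-1)^{m_1m_2+m_1+m_2}\,e\big(\tfrac{m_2x_1-m_1x_2}2\big)\,\fk_x
\end{equation}
for $\gamma=\mat abcd\in\SL_2(\Z)$ and $m\in\Z^2$. We always represent classes in $\Z[1/N]/\Z$ by elements of $2\Z[1/N]$. Changing representatives then multiplies $g_x$ by a root of unity of odd order.

Let $\cO$ be the group of nowhere vanishing holomorphic functions on $\fH$, modulo positive real constants and roots of unity of odd order. Squaring is surjective on $\cO$, with kernel $\pm1$. For periodic $\phi\in\cS(N)$ with $\phi(0)=0$ we get a well-defined element
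\begin{equation}\label{eq:g}
g_\phi:=\prod_{x\in\Z[1/N]^2/\Z^2}g_x^{\phi(x)}=c(\phi)\,q^{a(\phi)}\,w_{(1+j)\phi}\ \in\cO,
\end{equation}
where $c(\phi)$ is a constant and $a(\phi)=\frac12\sum_x\phi(x)B_2(\{x_1\})$. The next lemma says that, on a suitable subgroup, the usual distribution relations hold with no sign ambiguity.

\begin{lemma}\label{lem:siegel}
Let $\cS^\flat(N)$ be the group of $\phi\in\cS(N)$ such that $\phi(0)=0$ and $\int\phi(x_1,x_2)\,dx_2=0$ for all $x_1$. Then $\phi\mapsto g_\phi$ defines a homomorphism from the coinvariants $\cS^\flat(N)_{\pm\Pi}$ to $\cO^{\Gamma_1(N)}$. It commutes with all $\dia d$ and $T_p$, and $a(\phi)=0$.
\end{lemma}

\begin{proof}
Let $\phi\in\cS^\flat(N)$ be periodic. For each $x_1$ we have $\sum_{x_2}\phi(x_1,x_2)=0$. Hence $a(\phi)=0$ and $g_\phi=\prod\fk_x^{\phi(x)}$. By \eqref{eq:klein}, $g_\phi\circ\gamma=g_{\phi|\gamma}$ for $\gamma\in\SL_2(\Z)$. This proves the claims about $j$, $\Gamma_1(N)$ and $\dia d$.

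By \eqref{eq:w} and \eqref{eq:g}, the claims about $\Pi$ and $T_p$ reduce to claims about $c(\phi)$. For fixed $x_1\notin\Z$, the leading coefficient of $g_x$ is independent of $x_2$ up to roots of unity of odd order, so these factors cancel. For $x_1=0$ it is $2i\sin\pi x_2$. Therefore
\[
c(\phi)=\prod_{0\neq t\in 2\Z[1/N]/2\Z}(\operatorname{sgn}\sin\pi t)^{\phi(0,t)}.
\]
For $p\in S$, the product $\prod_{k\bmod p}\sin\pi(t+2k/p)$ is a constant multiple of $\sin\pi pt$. Since $\sum_t\phi(0,t)=0$, it follows that $c(\phi)$ depends only on the $\Pi$-orbit of $\phi(0,\cdot)$. Finally, $(T_p\phi)(0,t)$ equals $p\,\phi(0,t/p)$ if $p\in S$, and $(\dia p\phi)(0,t)+p\,\phi(0,t)$ if $p\notin S$. So $c(T_p\phi)$ equals $c(\phi)^p$ or $c(\dia p\phi)c(\phi)^p$ respectively, which is the constant term of $T_pg_\phi$.
\end{proof}

\section{The structure of $J_1(N)[\fm_1]$}\label{sec:structure}

\subsection{Square roots of $q$-expansions}
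For a number field $E$ and a prime $\ell$, let $R_{E,\ell}$ be the integral closure of $\Z_{(\ell)}$ in $E$. Put
\[
\cW:=\varinjlim_E\,(1+qR_{E,2}[[q]])/\text{squares}.
\]
The group $G_\Q$ and the operators $U_p$ and $V_p$ act on $\cW$.

\begin{lemma}\label{lem:iota}
Let $f\in\ov\Q(X_1(N))^\times$ have even order at $\infty$ and at all non-cuspidal points.
\begin{enumerate}
\item For each $\ell$ there is an $E$ such that $f=wh^2$, with $w\in1+qR_{E,\ell}[[q]]$ and $h$ in the fraction field of $R_{E,\ell}[[q]]$. For $\ell=2$, the class $\iota(f)\in\cW$ of $w$ is well defined.
\item Suppose that $\iota(f)=1$. If $f$ has even order at all cusps, or if $N$ is odd, then $y_f=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $f$ be defined over $E$ and put $R=R_{E,\ell}$. As $R$ is a principal ideal domain, $R[[q]]$ is factorial. Modular forms on $\Gamma_1(N)$ have bounded denominators, so $E(X_1(N))$ lies in the fraction field of $R[[q]]$. A prime of $R[[q]]$ that does not divide $\ell$ defines a valuation which is trivial on $E$. Its restriction to $E(X_1(N))$ is trivial or comes from a closed point. That point is $\infty$ if the prime is $q$. Otherwise it is not a cusp, because the $j$-invariant lies in $q^{-1}R[[q]]$. So $f$ has even valuation at all these primes. Adjoining the square root of a constant, we get $f=wh^2$. The class of $w$ is unique because $R[[q]]$ is normal.

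(2) Choose a non-zero holomorphic form $G$ on $\Gamma_1(N)$ such that $\Phi=fG^2$ is holomorphic and has coefficients in the integers of a number field $E$. Enlarging $E$, we have $\sqrt\Phi\in E[[q]]$. The series $w$ in (1) is a square for odd $\ell$ by the binomial theorem, and for $\ell=2$ by assumption. By normality, the coefficients of $\sqrt\Phi$ are integral at every prime. Theorem \ref{thm:CDT}, applied to $\sqrt\Phi=G\sqrt f$, shows that $y_f$ extends continuously to the closure of $\Gamma_1(N)$ in $\SL_2(\widehat\Z)$.

This closure is topologically generated by $\mat1101$ and $\mat10N1$, as one checks prime by prime. The character $y_f$ is trivial on the first matrix, and also on the second if $f$ has even order at all cusps. A quadratic character sees only the $2$-adic components of these unipotent matrices. If $N$ is odd, the closure contains $\SL_2(\Z_2)$, in which the second matrix is conjugate to a power of the first. So $y_f=1$ in both cases.
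\end{proof}

We thus have an injective, $G_\Q$-equivariant homomorphism
\[
\iota:J_1(N)[2]\hookrightarrow\cW.
\]
It satisfies $\iota(T_px)=U_p\iota(x)$ for $p\mid N$, and $\iota(T_px)=U_p\iota(x)\cdot V_p\iota(\dia px)$ for $p\nmid N$.

\subsection{The first coefficient}
Fix a prime $\fp$ of $\ov\Q$ above $2$. For $w\in\cW$ define $a_k(w)\in\ov\F_2$ by
\[
\frac qw\frac{dw}{dq}\equiv\sum_{k\geq1}a_k(w)q^k\pmod\fp.
\]
Then $a_k(U_pw)=a_{pk}(w)$, $a_k(V_pw)=p\,a_{k/p}(w)$ and $a_2(w)=a_1(w)^2$. Let $t_p\in\{0,1\}$ be the class of $T_p$ prescribed by $\fm$. Call $w\in\cW$ an \textsf{eigenseries} if
\[
U_pw=w^{t_p}\quad(p\mid N),\qquad U_pw\cdot V_pw=w^{t_p}\quad(p\nmid N).
\]
For an eigenseries, $t_2=1$ gives $a_2=a_1$, so that $a_1\in\F_2$. Moreover, if $a_1=0$ then all $a_k$ vanish, by induction on $k$.

If $x\in J_1(N)[\fm_1]$, then $\iota(x)$ is an eigenseries. So we may define
\[
F_x:G_\Q\to\F_2,\qquad F_x(\sigma)=a_1(\iota(\sigma x)).
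\]

\begin{proposition}\label{prop:inj}
The $G_\Q$-equivariant map $x\mapsto F_x$ is injective.
\end{proposition}

\begin{proof}
Suppose that $F_x=0$. Represent $\iota(x)$ by $w\in1+qR[[q]]$ with $R=R_{E,2}$, and let $\fr$ be the Jacobson radical of $R$. All $a_k(\sigma w)$ vanish, so $dw/dq\equiv0\pmod\fr$. Since $R/\fr$ is a product of finite fields, $w$ is a square modulo $\fr$. We may therefore assume that $w\equiv1\pmod\fr$.

If $w'\equiv1\pmod{\fr^k}$ with $k\geq1$, then $U_2w'=w'(q^{1/2})w'(-q^{1/2})\equiv1\pmod{\fr^{k+1}}$. Also, $1+4qR[[q]]$ consists of squares. Hence a series that is $1$ modulo $\fr$, and whose class is fixed by $U_2$, is trivial in $\cW$.

If $N$ is even, this applies to $w$. If $N$ is odd, then $U_2V_2w=w^2$ gives
\begin{equation}\label{eq:stab}
U_2(w\cdot V_2w)=U_2w=w\cdot V_2w\quad\text{in }\cW.
\end{equation}
So $w\cdot V_2w$ is a square after enlarging $E$, and hence so is $w\cdot V_2^kw$ for every $k$. As $V_2^kw\equiv1\pmod{q^{2^k}}$, all coefficients of $\sqrt w$ lie in $R$. In both cases $\iota(x)=1$, so $x=0$.
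\end{proof}

\subsection{Local conditions}

\begin{proposition}\label{prop:local}
For every $x\in J_1(N)[\fm_1]$, the function $F_x$ lies in $L$.
\end{proposition}

\begin{proof}
For $p\nmid2N$, the Eichler--Shimura relation $\Frob_p^2-T_p\Frob_p+p\dia p=0$ gives $\Frob_p^2=1$ on $J_1(N)[\fm_1]$. By Chebotarev's theorem, $G_\Q$ acts through a quotient of exponent $2$ that is unramified outside $2N\infty$. If $\sigma'$ lies in the decomposition group of $\fp$, then $F_x(\sigma'\sigma)=\sigma'(F_x(\sigma))=F_x(\sigma)$. Hence $F_x$ factors through $A$.

Let $p\in S_1$. We may assume that $\fm_1$ is maximal. Let $\T$ be the completed Hecke ring at $\fm_1$, and let $M$ be the corresponding summand of the $2$-adic Tate module of $J_1(N)$. Let $\alpha:G_{\Q_p}\to\T^\times$ be the unramified character with $\alpha(\Frob_p)=T_p$. Define $\beta$ by requiring that $\alpha\beta$ be the product of the $2$-adic cyclotomic character and the diamond character. We claim that
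\begin{equation}\label{eq:local}
(\sigma-\beta(\sigma))(\sigma'-\alpha(\sigma'))=0\quad\text{on }M\qquad(\sigma,\sigma'\in G_{\Q_p}).
\end{equation}
We check this on $M\otimes\ov\Q_2=\bigoplus_g\rho_g\otimes M_g$. Here $g$ runs over newforms, and $T_p$ acts invertibly on the multiplicity space $M_g$. If the level of $g$ is prime to $p$, then $\rho_g$ is unramified at $p$, and $T_p$ is a root of the characteristic polynomial of $\rho_g(\Frob_p)$. So \eqref{eq:local} follows from the Cayley--Hamilton theorem. If $p$ divides the level of $g$, then $T_p$ acts on $M_g$ by the non-zero scalar $a_p(g)$. In this case $\rho_g|_{G_{\Q_p}}$ has a stable line with character $\beta$ and quotient $\alpha$, by local-global compatibility \cite{Ca86}. This proves the claim.

Both $\alpha$ and $\beta$ are trivial modulo $\fm_1$. So $(\sigma-1)(\sigma'-1)$ kills $J_1(N)[\fm_1]\subset M/2M$.
\end{proof}

\subsection{The dimension of $L$}
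For $p\in S$, let $\chi_p:\Q_p^\times\to\F_2$ be the homomorphism that is non-trivial on $\Z_p^\times$ and satisfies $\chi_p(-p)=0$. The generators $\sigma_p$ of the inertia groups form a basis of $\wt A$, and
\[
\varphi_p:=\prod_{p'\in S\smallsetminus\{p\}}\sigma_{p'}^{\chi_{p'}(p)}
\]
is a Frobenius element at $p$. Thus $L$ is the space of functions $\wt A\to\F_2$ killed by $\Frob_2-1$ and by $(\sigma_p-1)(\varphi_p-1)$ for $p\in S_1$.

\begin{proposition}\label{prop:size}
We have $(\frac34)^s\,[K:\Q]\leq\dim L\leq[K:\Q]$.
\end{proposition}

\begin{proof}
The upper bound is clear. Choose signs $\epsilon_p,\epsilon_p'$ for each $p\in S_1$, and consider the functions $A\to\Z$ killed by all $(1+\epsilon_p\sigma_p)(1+\epsilon_p'\varphi_p)$. They form a saturated lattice whose reduction modulo $2$ lies in $L$. Its rank is the number of characters $\theta:A\to\pm1$ with $(\theta(\sigma_p),\theta(\varphi_p))\neq(\epsilon_p,\epsilon_p')$ for all $p\in S_1$. Each $\theta$ is counted for exactly $3^s$ of the $4^s$ choices of signs. So some choice gives rank at least $(\frac34)^s\#A$.
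\end{proof}

The \textsf{degree} of a function $F:\wt A\to\F_2$ is its degree as a polynomial. Equivalently, it is the least $k$ with $I^{k+1}F=0$, where $I$ is the augmentation ideal of $\F_2[\wt A]$.

\begin{lemma}\label{lem:exc}
Let $N$ be odd and $u=0$. If $L$ contains a function of degree at least $s-1$, then $\fm$ is exceptional. If $\fm$ is exceptional, at most three primes in $S$ are $3$ modulo $4$.
\end{lemma}

\begin{proof}
Applying some $\sigma-1$ if necessary, we find $F\in L$ of degree exactly $s-1$. It defines a non-zero linear form on $I^{s-1}/I^s=\bigwedge^{s-1}\wt A$, which is the wedge product with some non-trivial $\nu\in\wt A$. The equations defining $L$ give $\nu\wedge\Frob_2=0$ and $\nu\wedge\sigma_p\wedge\varphi_p=0$ for all $p\in S$. So the fixed field of $\nu$ lies in $K$ and has cyclic decomposition groups.

Now let $\fm$ be exceptional, and let $\nu=\prod\sigma_p^{\nu_p}\neq1$ fix the subfield in the definition. If $\sigma_p\neq\nu$, then $\varphi_p\in\dia{\sigma_p,\nu}$. So there is $\lambda_p\in\F_2$ with $\chi_{p'}(p)=\lambda_p\nu_{p'}$ for all $p'\neq p$. For two such primes that are $3$ modulo $4$, quadratic reciprocity gives $\lambda_p\nu_{p'}+\lambda_{p'}\nu_p=1$. Their vectors $(\lambda_p,\nu_p)\in\F_2^2$ are thus distinct and non-zero, and there are at most three such primes. If $\nu=\sigma_{p_0}$ for some $p_0$, the same equation allows at most one such prime besides $p_0$.
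\end{proof}

\section{Proofs}\label{sec:proofs}

Suppose that $N'\mid N$ has the same prime divisors as $N$, and that $r^2\mid N'$ for $r\in S_0$. Pullback from level $N'$ to level $N$ commutes with the Hecke operators and preserves $F_x$. So, in constructing points, we may assume that $N$ is $N_0$ or $2N_0$, where
\[
N_0=\prod_{p\in S_1}p\prod_{r\in S_0}r^2.
\]

\subsection{A cup product method}\label{sec:cup}
In this subsection $N=N_0$, and a bar denotes reduction modulo $2$.

Fix $p\in S$. Let $I_p\subset\GL_2(\Z_p)$ be the group of matrices congruent to $\mat1*01$ modulo $p$. Let $\cS_p$ be the group of $I_p$-invariant, locally constant, compactly supported functions $\Q_p^2\to\Z$. The following \textsf{local operators} act on $I_p$-invariant functions and commute with each other: the scalars $\Q_p^\times$, the matrices $\mat100t$ with $t\in\Z_p^\times$, and
\[
(\tau_p\phi)(x_1,x_2)=\sum_{b=0}^{p-1}\phi\Big(x_1,\frac{x_2-bx_1}p\Big).
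\]
For $x\in\Q_p^2\smallsetminus\{0\}$, put $x^\dagger=x_2$ if $|x_1|<|x_2|$, and $x^\dagger=x_1$ otherwise. The region $\{|x_1|<|x_2|\}$ and the class of $x^\dagger$ in $\Q_p^\times/(1+p\Z_p)$ are $I_p$-invariant. Define three $\F_2$-valued functions on $\Q_p^2\smallsetminus\{0\}$:
\[
\be=\mathbf 1_{\{|x_1|<|x_2|\}},\qquad \bv=\operatorname{ord}_p(x^\dagger),\qquad\bc=\chi_p(x^\dagger).
\]
Scalars fix $\be$, and they change $\bv$ and $\bc$ by constants. The matrix $\mat100t$ fixes $\be$ and $\bv$, and sends $\bc$ to $\bc+\chi_p(t)\be$.

To compute $\tau_p$, consider the $p$ points $y$ in its definition. If $\be(x)=1$, all of them have $\be(y)=1$ and $y^\dagger\equiv x_2/p$. If $\be(x)=0$, one of them has $\be(y)=0$ and $y^\dagger=x_1$. The others have $\be(y)=1$ and $y^\dagger\equiv b'x_1/p$, where $b'$ runs over $\F_p^\times$. Since $\chi_p(p)=\chi_p(-1)=\frac{p-1}2$, we obtain
\[
\tau_p\be=\be,\qquad\tau_p\bv=\bv+\be,\qquad\tau_p\bc=\bc+\tfrac{p-1}2.
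\]

Let $\cK_p$ be the span of $\ov\cS_p$ and the products of $\be,\bv,\bc$ with $\mathbf 1_{\Z_p^2}$. It is stable under the local operators. The quotient $P_p:=\cK_p/\ov\cS_p$ has basis $\be,\bv,\bc$, and scalars act trivially on it. The tensor product of the complexes $[\cK_p\to P_p]$ is a resolution
\begin{equation}\label{eq:res}
0\to\bigotimes_{p\in S}\ov\cS_p\to X^0\to\cdots\to X^n=P\to0,\qquad P:=\bigotimes_{p\in S}P_p.
\end{equation}
The group $G_\Q$ and the operators \eqref{eq:ops} act on it through the local operators. On $P$ the group $G_\Q$ acts through $\wt A$, and
\begin{equation}\label{eq:onP}
\dia d=1,\qquad T_p=\tau_p\varphi_p\quad(p\in S),\qquad T_p=(1+p)\Frob_p\quad(p\notin S).
\end{equation}
A \textsf{monomial} is a tensor product of basis vectors $\be,\bv,\bc$.

\begin{lemma}\label{lem:LinP}
The $G_\Q$-module $L$ is isomorphic to the subspace of
\[
\bigotimes_{p\in S_1}P_p\otimes\bigotimes_{r\in S_0}(\F_2\be+\F_2\bc)\subset P
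\]
fixed by $T_2$ and by all $T_p$ with $p\in S_1$. The constant function $1$ corresponds to $\bigotimes\be$. If $u=0$, the degree of $F\in L$ is the largest number of factors other than $\be$ in a monomial of $F$.
\end{lemma}

\begin{proof}
By the formulas above, $P_p$ is the module of affine functions on $\dia{\sigma_p}\times\dia{\tau_p}\simeq\F_2^2$, with $\be=1$ and with coordinates $\bc$ and $\bv$. So the displayed space consists of the functions on $\wt A\times\prod_{p\in S_1}\dia{\tau_p}$ killed by all $(\sigma_p-1)(\tau_p-1)$. A function is invariant under all $\tau_p\varphi_p$ exactly when it is pulled back from $\wt A$ along the map $\tau_p\mapsto\varphi_p$. Pullback along a surjective homomorphism preserves degrees. Finally, $T_2=\Frob_2$.
\end{proof}

From now on we regard $L$ as a subspace of $P$. Let $G$ be a group that acts on \eqref{eq:res} through local operators and acts trivially on $P$. The iterated connecting map
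\[
\partial_G:P\to H^n\big(G,\textstyle\bigotimes\ov\cS_p\big)
\]
commutes with the local operators. It sends a monomial to the cup product of the $n$ local connecting classes. For $G=\Pi\simeq\Z^n$, the group $H^n(\Pi,-)$ is the group of coinvariants.

We also use the map
\[
\delta=\prod_{r\in S_0}\sum_{b=1}^{r-1}\mat1{b/r}01:\ \textstyle\bigotimes\ov\cS_p\to\ov{\cS(N)}.
\]
Its image lies in $\ov{\cS(N)}$ because $r^2\mid N$. It commutes with scalars, with $G_\Q$, with $\dia d$, and with $T_p$ for $p\notin S_0$. For $r\in S_0$ we have $T_r\delta=0$, because $\mat1{b/r}01\mat1{b'}0r=\mat1{b+b'}0r$ and $r-1$ is even. For $F\in L$ put
\[
\psi_F:=\delta\,\partial_\Pi(F)\in\ov{\cS(N)}_\Pi,\qquad w_F:=w_{\psi_F}\in\cW.
\]

\begin{lemma}\label{lem:wF}
The class $\psi_F$ is killed by the generators of $\fm_1$, and $w_F$ is an eigenseries. We have $a_1(w_1)=1$ for the constant function $1$. The map $F\mapsto w_F$ is $G_\Q$-equivariant and injective.
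\end{lemma}

\begin{proof}
The first sentence and the equivariance follow from \eqref{eq:onP}, Lemma \ref{lem:LinP} and \eqref{eq:w}.

The local class of $\be$ at $p$ is the cocycle that sends $p$ to $\mathbf 1_{p\Z_p\times\Z_p^\times}$ and the other primes of $S$ to $0$. Hence $\partial_\Pi(\bigotimes\be)$ is the class of $\bigotimes\mathbf 1_{p\Z_p\times\Z_p^\times}$. Its series is $\prod_{k\geq1}\prod_\zeta(1-\zeta q^k)$, where $\zeta$ runs over the roots of unity of exact order $\prod_{p\in S}p$. The coefficient of $q$ is $\pm1$, and $\delta$ multiplies it by $\prod_r\sum_be(b/r)=\pm1$. So $a_1(w_1)=1$.

As $A$ is a $2$-group, every non-zero submodule of $L$ contains the constant function $1$. This gives the injectivity.
\end{proof}

The series $w_\phi$ is only half of a product of Siegel functions. The next lemma shows that $w_F$ comes from a full product.

\begin{lemma}\label{lem:norm}
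For $F\in L$, the class $\psi_F$ is represented by $(1+j)\phi$ for some $\phi\in\cS(N)$ with $\phi(0)=0$.
\end{lemma}

\begin{proof}
Let $M\subset\ov{\cS(N)}$ be the kernel of evaluation at $0$. The involution $j$ acts freely on the $\prod I_p$-orbits in $\Q_S^2\smallsetminus\{0\}$, since it changes the sign of $x^\dagger$ for a non-zero component $x$. Hence $M$ is free over $\F_2[\pm1]$, and $H^n(\pm\Pi,M)=((1+j)M)_\Pi$. Now $\psi_F$ is the restriction of $\delta\,\partial_{\pm\Pi}(F)$ to $\Pi$. So it suffices to show that evaluation at $0$ sends $\delta\,\partial_{\pm\Pi}(F)$ to zero in $H^n(\pm\Pi,\F_2)$.

If $u\geq1$, this holds because $\delta$ takes values in $M$. Let $u=0$. Evaluation at $0$ sends the local classes of $\be,\bv,\bc$ to the homomorphisms $0,\operatorname{ord}_p,\chi_p$. So only monomials without a factor $\be$ contribute. If $F$ has such a monomial, it has degree $n$, and hence it generates the module of all functions on $\wt A$. Then $(\sigma_p-1)(\varphi_p-1)=0$ in $\F_2[\wt A]$, which forces $\varphi_p=1$ for all $p\in S$. Thus $F$ is fixed by every $\tau_p$, and the monomial is $\bigotimes\bc$. The primes of $S$ are now squares modulo each other. As $n\geq2$, one of them, say $p$, is $1$ modulo $4$ by quadratic reciprocity. Then $\chi_p$ vanishes on $\pm\Pi$, and the cup product is zero.
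\end{proof}

\begin{proposition}\label{prop:hasse}
Let $F\in L$ satisfy $a_1(w_F)=0$. Then $w_F=\iota(x)$ for some $x\in J_1(N)[\fm_1]$.
\end{proposition}

\begin{proof}
Take a periodic $\phi$ as in Lemma \ref{lem:norm}. By \eqref{eq:klein}, $\prod\fk_x^{\phi(x)}$ is a weakly holomorphic form on $\Gamma_1(N)$ with a character of odd order. After replacing $\phi$ by an odd multiple, the character is trivial. Multiply by a constant and by a power of $\Delta=\eta^{24}$, so that the $q$-expansion begins with $1$. We obtain a form $f_0$ on $\Gamma_1(N)$, of some weight $k\in\Z$, with no zeros on $\fH$. By \eqref{eq:g}, its expansion is $w_{(1+j)\phi}$ times the square of an element of $1+q\Z[[q]]$.

Both $f_0$ and $f_0^{-1}$ have integral expansions. Consider the smooth model of $X_1(N)$ at $\fp$. By the $q$-expansion principle \cite[\S1.6]{Ka73}, the divisor of the section $f_0$ of $\omega^k$ on this model is supported on the cusps, which are disjoint sections. So the reduction $\ov f_0$ has no zeros or poles outside the cusps, and it has the same order as $f_0$ at each cusp.

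The Hasse invariant $H$ in characteristic $2$ has weight $1$ and $q$-expansion $1$. Its zeros are the supersingular points, and they are simple \cite[\S12.4]{KM85}. Since all $a_i(w_F)$ vanish, the function $\ov f_0/H^k$ has zero differential. It is therefore a square in $\ov\F_2(X_1(N))$. Its order at a supersingular point is $-k$, so $k$ is even. Its orders at the cusps are those of $f_0$, so these are even too.

Let $G$ be a non-zero meromorphic form of weight $k/2$ on $\Gamma_1(N)$, defined over $\ov\Q$. Then $f_0/G^2$ has even divisor, and it defines $x\in J_1(N)[2]$ with $\iota(x)=w_F$. By \eqref{eq:klein} we have $\iota(\dia dx)=w_{\dia d\psi_F}=w_F$, so $\dia dx=x$. As $w_F$ is an eigenseries and $\iota$ is injective, $\fm_1$ kills $x$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:J1}}
By Propositions \ref{prop:inj} and \ref{prop:local}, the map $x\mapsto F_x$ embeds $J_1(N)[\fm_1]$ in $L$. It remains to prove surjectivity.

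Let $N=N_0$. The set of $F\in L$ with $w_F\in\iota(J_1(N)[\fm_1])$ is a $G_\Q$-submodule. By Proposition \ref{prop:hasse} it contains the hyperplane $\{a_1(w_F)=0\}$. This hyperplane is non-zero, because $n\geq2$ gives $K\neq\Q$ and hence $\dim L\geq2$. So the submodule contains the constant function $1$, which lies outside the hyperplane by Lemma \ref{lem:wF}. It is therefore all of $L$. We obtain an injection
\[
\xi:L\to J_1(N)[\fm_1],\qquad\iota(\xi(F))=w_F.
\]
By comparing dimensions, both $\xi$ and $x\mapsto F_x$ are isomorphisms.

Let $N=2N_0$, and let $f$ represent $x\in J_1(N_0)[\fm_1]$. Then $f\cdot V_2f$ represents a point $x'\in J_1(N)[2]$. It is fixed by $T_2$ by \eqref{eq:stab}, and the other generators of $\fm_1$ commute with $V_2$. So $x'\in J_1(N)[\fm_1]$, and $F_{x'}=F_x$. \qed

\subsection{Proof of Theorem \ref{thm:J0}}
Pullback to $J_1(N)$, followed by $x\mapsto F_x$, gives the sequence \eqref{eq:main}. The operator $T_p$ acts on $\Sigma(N)$ by $p$ if $p\mid N$, and by $p+1$ otherwise \cite{LO91}. So $\Sigma(N)[\fm]=0$ in case (1), and $\Sigma(N)[\fm]=\Sigma(N)[2]$ in case (2). For odd $N$, the group $\Sigma(N)[2]$ consists of the quadratic characters of $(\Z/N\Z)^\times$ that are trivial on $-1$ and on its square roots. This gives the stated dimension. We now study the image in $L$, with $N=N_0$ or $2N_0$.

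\medskip
\noindent\textbf{Case 1: $N$ is even or $u\geq1$.}

If $N$ is even, put $p=2$ and $t=T_2-1$. Otherwise take $p\in S_0$ and put $t=T_p$. With $\wt C=(\Z/N\Z)^\times$, consider the Hecke-equivariant exact sequence
\[
0\to H^1(\wt C,\pm1)\to H^1(\Gamma_0(N),\pm1)\to H^1(\Gamma_1(N),\pm1)^{\wt C}\to H^2(\wt C,\pm1).
\]
On the outer terms $T_p$ is multiplication by $p$, so $t$ is invertible there. Hence each $x\in J_1(N)[\fm_1]$ has a unique extension $y$ to $\Gamma_0(N)$ that is killed by $t$. By uniqueness, $y$ is killed by all generators of $\fm$. We must show that $y$ is trivial on the elements with a fixed point.

An odd power of any unipotent element of $\Gamma_0(N)$ lies in $\Gamma_1(N)$, so $y$ is trivial on unipotent elements. By \eqref{eq:hecke} we have $(T_py)(-1)=y(-1)^p$, which forces $y(-1)=1$. Elements of order $3$ lie in the kernel of any quadratic character.

It remains to treat $\gamma=\mat abc{-a}$ of order $4$. It permutes the matrices $\alpha_i=\mat1i0p$ by $i'\equiv b/a-i\pmod p$. An orbit of length two contributes $y(-1)=1$ to \eqref{eq:hecke}. If $p=2$, then $bc=-1-a^2\equiv2\pmod4$, so $b$ is odd and there is no fixed $i$. Thus $y(\gamma)=(T_2y)(\gamma)=1$. If $p$ is odd, there is one fixed $i$, and $1=(T_py)(\gamma)=y(\alpha_i\gamma\alpha_i^{-1})$. The conjugacy class of an element of order $4$ in $\Gamma_0(N)$ is determined by $a\bmod N$ and the sign of $c$ (see the proof of \cite[Proposition 1.43]{Shi71}). These data are the same for $\alpha_i\gamma\alpha_i^{-1}$ and $\gamma$, so $y(\gamma)=1$. Therefore $y\in J_0(N)[\fm]$, which proves (1).

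\medskip
\noindent\textbf{Case 2: $N$ is odd and $u=0$.}

Now $N$ is squarefree and $n=s$. Let $L'\subset L$ be the subspace of functions of degree at most $s-2$. Its codimension is at most $s+1$, and $L'=L$ if $\fm$ is not exceptional, by Lemma \ref{lem:exc}. The automorphism $F\mapsto F_{\xi(F)}$ of $L$ is $G_\Q$-equivariant, so it preserves $L'$. It therefore suffices to show that $\xi(F)$ comes from $J_0(N)[\fm]$ for all $F\in L'$.

By Lemma \ref{lem:LinP}, $L'$ lies in the span $P'$ of the monomials with at least two factors $\be$. We will use one factor to divide by the action of $-1$, and the other to land in $\cS^\flat(N)$.

\smallskip
\emph{Step 1: a smaller resolution.}
Let $\cS_p^\circ\subset\cS_p$ consist of the functions vanishing at $0$. Let $\cS_p^\flat\subset\cS_p^\circ$ consist of those that are supported on $\{|x_1|<|x_2|\}$ and satisfy $\int\phi(x_1,x_2)\,dx_2=0$ for all $x_1$. On that region an $I_p$-invariant function depends only on $x_2\in\Q_p^\times/(1+p\Z_p)$. The condition says that its $p-1$ values on each shell $p^k\Z_p^\times$ add up to $0$. The description of $\tau_p$ in \S\ref{sec:cup} shows that both subgroups are stable under the local operators. The successive quotients in $0\subset\cS_p^\flat\subset\cS_p^\circ\subset\cS_p$ are free abelian groups. Put
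\[
\cT:=\sum_{p<p'}\cS_p^\circ\otimes\cS_{p'}^\flat\otimes\bigotimes_{p''\neq p,p'}\cS_{p''}\ \subset\ \cS^\flat(N).
\]
The local operators fix $\be\mathbf 1_{\Z_p^2}$ modulo $\ov\cS{}_p^\flat$. Indeed, both $\tau_p$ and the scalar $p$ change it by $\mathbf 1_{p\Z_p\times\Z_p^\times}$, which lies in $\ov\cS{}_p^\flat$ because $p-1$ is even. So for $*\in\{\flat,\circ\}$ we have a subcomplex
\[
[\,\ov\cS{}_p^*+\F_2\,\be\mathbf 1_{\Z_p^2}\to\F_2\be\,]\subset[\cK_p\to P_p].
\]
This chain splits as a chain of complexes of vector spaces, into pieces with cohomology in degree $0$ only. Forming the same sum as in the definition of $\cT$, we get a subcomplex of \eqref{eq:res} which resolves $\ov\cT$ and whose last term is $P'$. Let $\wt C$ act by the $\dia d$. We obtain a Hecke-equivariant connecting map
\[
\partial':P'\to H^n(\Pi\times\wt C,\ov\cT).
\]

\smallskip
\emph{Step 2: freeness.}
Let $B\subset\wt C$ be generated by $-1$ or by a square root of $-1$. We claim that $\cT$ is free over $\Z[B]$. The group $B$ injects into each $\F_p^\times$, so it acts freely on the $I_p$-orbits in $\Q_p^2\smallsetminus\{0\}$. Hence $\cS_p^\circ$ is free over $\Z[B]$. Filter $\cT$ by the partial sums over the first index $p$. Evaluation at $0$ in the variables indexed by primes less than $p$ identifies the $p$-th graded piece with
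\[
\cS_p^\circ\otimes\sum_{p'>p}\Big(\cS_{p'}^\flat\otimes\bigotimes_{p''>p,\ p''\neq p'}\cS_{p''}\Big).
\]
This is free over $\Z[B]$, and the claim follows.

\smallskip
\emph{Step 3: a character of $\Gamma_0(N)$.}
Put $C=\wt C/\pm1$ and $\ov\Gamma=\Gamma_0(N)/\pm1$. Let $\cT_j$ be the coinvariants of $\cT$ under $j$, and let $W=(\cT_j)_\Pi$. By Step 2, $\cT_j$ is torsion-free, and $1+j$ induces an isomorphism
\[
H^n(\Pi\times C,\cT_j/2)\simeq H^n(\Pi\times\wt C,\ov\cT).
\]
For an abelian group $M$, write $[M]$ for the complex $M\xrightarrow{2}M$ in degrees $-1$ and $0$. Then $[\cT_j]$ is a resolution of $\cT_j/2$. The Koszul complex that computes the cohomology of $\Pi$ maps onto the coinvariants in degree $n$. Together with Lemma \ref{lem:siegel}, this gives maps of hypercohomology groups
\begin{equation}\label{eq:chain}
H^n(\Pi\times C,\cT_j/2)\to\mathbb H^0(C,[W])\to\mathbb H^0(\ov\Gamma,[\cO])=H^1(\ov\Gamma,\pm1).
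\end{equation}
The first map is Hecke-equivariant by functoriality. An element of the middle group is given by $\phi\in W$ and a $1$-cocycle $(\phi_c)$ with $(c-1)\phi=2\phi_c$. The second map sends it to the character
\[
\gamma\longmapsto\sqrt{g_\phi}(\gamma z)\big/\big(\sqrt{g_\phi}(z)\,g_{\phi_\gamma}(z)\big).
\]
The elements $\alpha_i\gamma\alpha_{i'}^{-1}$ in \eqref{eq:hecke} have the same image in $C$ as $\gamma$. So the second map is also Hecke-equivariant, by Lemma \ref{lem:siegel}. For $F\in L'$, let $y$ be the image of $\partial'(F)$ under \eqref{eq:chain}. It is killed by the generators of $\fm$.

\smallskip
\emph{Step 4: parabolic elements.}
By construction, the restriction of $y$ to $\Gamma_1(N)$ is the character of $g_\phi$, for some $\phi\in\cT$ such that $(1+j)\phi$ represents $\psi_F$. After replacing $\phi$ by an odd multiple, $g_\phi$ is a modular unit on $X_1(N)$. It has order $0$ at $\infty$, and $\iota(g_\phi)=w_F$. Let $f$ represent $\xi(F)$. Then $\iota(fg_\phi)=1$ and $N$ is odd, so Lemma \ref{lem:iota}(2) shows that $y$ restricts to $\xi(F)$. Since $N$ is squarefree, all unipotent elements of $\Gamma_0(N)$ lie in $\Gamma_1(N)$. Hence $y$ is trivial on them.

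\smallskip
\emph{Step 5: elliptic elements.}
Let $\gamma\in\ov\Gamma$ have order $2$. It maps to the class in $C$ of a square root of $-1$. By Step 2, $\cT_j/2$ is free over $\F_2[\dia\gamma]$. So $H^n(\Pi\times\dia\gamma,\cT_j/2)=((\cT_j/2)^\gamma)_\Pi$, and corestriction from $H^n(\Pi,\cT_j/2)$, which is induced by $1+\gamma$, is surjective. The maps \eqref{eq:chain} are defined for subgroups as well, and they commute with restriction and corestriction. Hence $y|_{\dia\gamma}$ is a corestriction from the trivial group, and $y(\gamma)=1$. Elements of order $3$ are killed automatically.

Thus $y\in J_0(N)[\fm]$, and it pulls back to $\xi(F)$. This proves (2). \qed

\subsection{Proof of Theorem \ref{thm:size}}
The upper bound follows from Theorem \ref{thm:J0} and Proposition \ref{prop:size}. So does the lower bound when $\fm$ is not exceptional, because $[K:\Q]\geq2^{s+u-1}$.

Let $\fm$ be exceptional. Then $L$ contains all functions on a quotient of $A$ of order $2^{s-1}$. Those of degree at most $s-2$ form a space of dimension $2^{s-1}-1$, and they lie in the image of $J_0(N)[\fm]$ by Case 2 above. As $\Sigma(N)[\fm]\neq0$, we get $\dim J_0(N)[\fm]\geq2^{s-1}\geq\frac12(\frac32)^s$.

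Finally, let $N$ be even, and let $\fm'$ be the non-ordinary ideal in the statement. The map $V_2:J_0(N_0)[2]\to J_0(2N_0)[2]$ is injective, because it is pullback along a covering of degree $3$. It commutes with $T_p$ for odd $p$, and $U_2V_2f=f^2$. So it sends $J_0(N_0)[\fm]$ into $J_0(2N_0)[\fm']$. Pullback from $J_0(2N_0)$ to $J_0(N)$ is Hecke-equivariant. It is injective because the covering is totally ramified at the cusp $0$. Hence $\dim J_0(N)[\fm']\geq\dim J_0(N_0)[\fm]$, which completes the proof. \qed

\end{document}
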